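\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\omega_{\mathrm{kpp}}}
\newcommand{\ws}{\omega_{\mathrm{sh}}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A pulled front with a Turing-unstable wake]{Convective stability of a
critical pulled front with a Turing-unstable wake: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
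\subjclass[2020]{35K57, 35C07, 35B35, 35B36, 35B50, 35Q56}
\keywords{Pulled front, Turing instability, Convective stability, Maximum
principle, Mode filters}

\begin{document}

\begin{abstract}
We consider a Fisher--KPP equation coupled to a Swift--Hohenberg equation.
Gar\'enaux showed that its critical front stays nonlinearly stable, with rate
$t^{-3/2}$ in a weighted norm, after a supercritical Turing bifurcation has
destabilized the state behind it. We give a short proof of this theorem on its
whole parameter range, and for a larger class of perturbations. Decay follows
from one energy estimate and one explicit supersolution. The Turing pattern is
bounded by applying the maximum principle to a filtered amplitude of the
solution itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A front may remain observable although the state it leaves behind is unstable,
provided that it outruns the growing perturbations. For reaction-diffusion
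systems, this is expressed by two estimates: perturbations decay in a weighted
norm attached to the front, and they stay small in the uniform norm.

We study this question for the system of Gar\'enaux \cite{Gar21},
\begin{equation}\label{e:system}
\begin{cases}
\partial_t u = d\partial_{xx}u+\alpha u(1-u^2)+\beta v,\\
\partial_t v = -(1+\partial_{xx})^2v+v(\mu-\sigma v^2)-\gamma v(1-u),
\end{cases}
\qquad t>0,\ x\in\R,
\end{equation}
where $d,\alpha,\sigma,\gamma>0$, $\beta\neq0$, and $\mu>0$ is small. When
$v=0$, the first line is a Kolmogorov--Petrovski--Piskunov (KPP) equation. It has
a decreasing front $q_*$, going from $1$ at $-\infty$ to $0$ at $+\infty$, with
minimal speed $c_*=2\sqrt{d\alpha}$ \cite{KPP37,AW78}. Localized perturbations of
$q_*$ decay like $t^{-3/2}$. This was obtained by renormalization in
\cite{Gal94}, and by resolvent estimates in \cite{FH19,AS21}; see \cite{IY26} for
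a recent nonlocal version of the latter approach.

When $u=1$, the second line is a Swift--Hohenberg (SH) equation, in which the
frequencies $\pm1$ are unstable for $\mu>0$. Close to such an instability,
uniform bounds are usually deduced from three results on the Ginzburg--Landau
(GL) equation. Small solutions approach the set of modulated waves \cite{Eck93},
they then shadow GL solutions for a long time \cite{CE90,Sch94a}, and GL has a
bounded attractor. These results are then iterated \cite{Sch94b,MS95}. We refer
to \cite{BS26} for the present state of the approximation theory.

Fronts with a Turing-unstable wake were first treated in the bistable case
\cite{SS01,GS07,BGS09}. For \eqref{e:system}, stability of the critical front
$Q=(q_*,0)$ is the main theorem of \cite{Gar21}. The proof given there, which is
the only one we know, combines pointwise bounds for a matrix Green kernel with
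the GL machinery above.

We keep the weights of \cite{Gar21} and its outer bootstrap, which goes back to
\cite{GS07,BGS09}, and we replace both halves of the argument. For the decay, we
read each line of \eqref{e:system} as a scalar linear equation whose potential
depends on the solution. No resolvent, Evans function or point spectrum is then
needed, nor the precise behavior of $q_*$ at $+\infty$. For the uniform bound, we
never compare the solution with a GL solution. We show that its own amplitude
satisfies GL up to a small remainder, and apply the maximum principle once. This
removes the attractivity and approximation theorems, the attractor, the
iteration, and the uniformly local spaces. The price is that our decay argument
needs the first equation to be scalar and of second order.

The individual tools are not ours. Energy estimates with exponential weights for
higher order operators are in the spirit of Davies \cite{Dav95}; localized
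energies appear in \cite{CE90,MS95}, and energy and comparison arguments were
used for a related bistable model in \cite{GS07}. Barriers built from the
Dirichlet heat equation are standard for KPP fronts \cite{HNRR13}. Mode filters,
and the cancellation \eqref{e:cancel} below, are due to Schneider
\cite{Sch94a,Sch94c}. Deriving an amplitude equation with remainder from the true
solution is familiar for stochastic equations, see for instance \cite{BM09}.

\section{Main result}

\subsection{Notations}
We write $\norm{\cdot}$ for the norm of $L^\infty(\R)$, and $\norm{\cdot}_1$,
$\norm{\cdot}_2$ for those of $L^1(\R)$, $L^2(\R)$. Set
\[
\Lambda:=-(1+\partial_{xx})^2,\qquad
\lambda:=\frac{c_*}{2d}=\sqrt{\frac{\alpha}{d}},\qquad
g(\nu):=c_*\nu+4\nu^2+8\nu^4 .
\]
We fix an exponent $\theta$ such that
\begin{equation}\label{e:theta}
-(\sqrt3-1)\lambda\le\theta<0,\qquad g(\theta)<0 .
\end{equation}
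Every small $\theta<0$ qualifies. The weights are smooth positive functions with
\[
(\wk,\ws,\rho_*)(x)=
\begin{cases}
(1,\ e^{\theta x},\ 1)&\text{if }x\le-1,\\
(e^{-\lambda x},\ 1,\ \sqrt{1+x^2})&\text{if }x\ge1,
\end{cases}
\qquad \omega_*:=\wk\,\ws .
\]
In the front equation, the state $1$ is a saddle with unstable exponent
$(\sqrt3-1)\lambda$. Therefore
\begin{equation}\label{e:tail}
(1-q_*)\,\rho_*\,\omega_*\in L^\infty(\R).
\end{equation}

With $\tilde x=x-c_*t$, the perturbation $P=(p,v)$ and its two weighted versions
$U$, $V$ are defined by
\[
P(t,x):=(u,v)(t,x)-Q(\tilde x)
=\omega_*(\tilde x)\,U(t,\tilde x)
=\rho_*(\tilde x)\wk(\tilde x)\,V(t,x).
\]
Their initial values are $P_0$, $U_0$, $V_0$. We take $P_0$ bounded and uniformly
continuous. By the standard theory of semilinear parabolic equations
\cite{Hen81,Lun95}, there is a unique maximal solution, continuous in time with
values in $L^\infty(\R)$. It is smooth with bounded derivatives on compact
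intervals of positive times, and it is global unless $\norm{P(t)}$ blows up.

Two hypotheses are made in \cite{Gar21}. The first concerns the linear part of
the equation for $U$,
\[
\mathcal L:=\omega_*^{-1}
\begin{pmatrix}
d\partial_{xx}+c_*\partial_x+\alpha(1-3q_*^2)&\beta\\
0&\Lambda+c_*\partial_x+\mu-\gamma(1-q_*)
\end{pmatrix}\omega_* ,
\]
acting on $L^2(\R)^2$:
\begin{equation}\tag{$H_1$}\label{H1}
\Sigma_{\mathrm{ess}}(\mathcal L)\subset\{\real z\le-\eta\}\cup(-\infty,0]
\quad\text{for some }\eta>0.
\end{equation}
The second is that the bifurcation is supercritical. With
$k:=\beta/(d+2\alpha)$, it reads
\begin{equation}\tag{$H_2$}\label{H2}
b:=\gamma^2k^2\Big(\frac{19}{9}+\frac{d+2\alpha}{\alpha}
+\frac{d+2\alpha}{9(4d+2\alpha)}\Big)
-3\gamma k^2\Big(1+\frac{\alpha}{4d+2\alpha}\Big)-3\sigma<0 .
\end{equation}
The cubic GL coefficient of \cite{Gar21} is $(d+2\alpha)^2b$, because the
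amplitude is normalized differently there. We define
\[
\Omega:=\{(\alpha,\beta,d,\sigma,\gamma):\ \gamma>g(-\lambda),\ b<0\},
\qquad g(-\lambda)=8\frac{\alpha^2}{d^2}+4\frac{\alpha}{d}-2\alpha .
\]

\begin{theorem}\label{t:main}
The set $\Omega$ is open and nonempty, and consists exactly of the parameters for
which \eqref{H1} and \eqref{H2} hold for all small $\mu>0$. Fix parameters in
$\Omega$, and $\theta$ as in \eqref{e:theta}. There are positive constants $C$,
$\mu_0$, $\delta$ such that, if $0<\mu<\mu_0$ and
\[
N_0:=\norm{V_0}+\norm{\rho_*^3U_0}\le\delta,
\]
then the solution of \eqref{e:system} issued from $Q+P_0$ is global, and for all
$t\ge0$,
\[
\Big\lVert\frac{U(t)}{\rho_*}\Big\rVert\le
C\,\frac{\norm{\rho_*^3U_0}}{(1+t)^{3/2}},
\qquad\qquad
\norm{V(t)}\le C\,(\sqrt\mu+N_0).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{Gar21}, where the assumption is
\[
K_0:=\mu^{-1/2}\big(\norm{V_0}_{W^{1,\infty}}
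+\norm{U_0}_{W^{2,\infty}\times W^{4,\infty}}+\norm{\rho_*^3U_0}\big)\le\delta ,
\]
and the second conclusion is $\norm{V(t)}\le C\sqrt\mu\,(1+K_0e^{-t/\mu})$.
Indeed, $P_0$ is then bounded and Lipschitz, and $N_0\le\delta\sqrt\mu$, so that
Theorem~\ref{t:main} gives $\norm{V(t)}\le C(1+\delta)\sqrt\mu$. Our statement
asks for no derivative of the data, and its smallness threshold does not shrink
with $\mu$.
\end{remark}

From now on, the parameters lie in $\Omega$. The letter $C$ denotes constants that
depend only on these parameters and on the weights.

\subsection{Plan of the proof}
The theorem follows from two a priori estimates, valid on any interval $[0,T]$ on
which the solution exists. The first one is proved in Section~\ref{s:decay}.

\begin{proposition}[Smallness implies decay]\label{p:decay}
There are positive constants $C_1$, $\mu_0$, $\delta_1$, independent of $T$, with
the following property. If $0<\mu<\mu_0$ and $\norm{P(t)}\le\delta_1$ on $[0,T]$,
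then
\[
\norm{U(t)/\rho_*}\le C_1\norm{\rho_*^3U_0}\,(1+t)^{-3/2},\qquad 0\le t\le T.
\]
\end{proposition}

For the second one, we write the equation for $P$, in the steady frame, as the
system near the state $(1,0)$ plus a source:
\begin{equation}\label{e:wake}
\begin{aligned}
\partial_tp&=(d\partial_{xx}-2\alpha)p+\beta v+G,
&\qquad G&:=-3\alpha p^2-\alpha p^3+S_1,\\
\partial_tv&=\Lambda v+F,
&\qquad F&:=\mu v+\gamma pv-\sigma v^3+S_2,
\end{aligned}
\end{equation}
where, with $q_*=q_*(\tilde x)$,
\begin{equation}\label{e:source}
S=(S_1,S_2):=(1-q_*)\big(3\alpha(1+q_*+p)p,\ -\gamma v\big).
\end{equation}
The next statement is proved in Section~\ref{s:bound}.

\begin{proposition}[A decaying source keeps the pattern small]\label{p:bound}
There is a constant $C_0\ge1$ such that, for every $M\ge1$, there exists
$\eps_0(M)>0$ with the following property. Let $\sqrt\mu\le\eps\le\eps_0(M)$, and
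assume that for $0\le t\le T$,
\[
\norm{P_0}\le\eps,\qquad \norm{S(t)}\le\eps(1+t)^{-3/2},\qquad
\norm{P(t)}\le M\eps .
\]
Then $\norm{P(t)}\le C_0\eps$ for $0\le t\le T$.
\end{proposition}

The point is that $C_0$ does not depend on $M$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The claims about $\Omega$ are Lemma~\ref{l:hyp}. Suppose that
$\norm{P(t)}\le\delta_1$ on $[0,T]$. Proposition~\ref{p:decay}, \eqref{e:tail}
and \eqref{e:source} provide a constant $C_2$ such that
\[
\norm{P_0}\le C_2N_0,\qquad\norm{S(t)}\le C_2N_0(1+t)^{-3/2}\quad\text{on }[0,T].
\]
Set $\eps:=\sqrt\mu+C_2N_0$ and $M:=2C_0$. Take $\mu_0$ and $\delta$ so small
that $\eps\le\eps_0(M)$ and $M\eps\le\delta_1$. By Proposition~\ref{p:bound}, the
bound $\norm{P}\le2C_0\eps$ on $[0,T]$ implies $\norm{P}\le C_0\eps$ on $[0,T]$.
Since $\norm{P_0}\le\eps$ and $t\mapsto\norm{P(t)}$ is continuous, the solution
is global and $\norm{P(t)}\le C_0\eps$ for all $t$. Proposition~\ref{p:decay} now
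gives the estimate on $U$ for all times. Finally, $\abs V\le C\abs P$ where
$\tilde x\le1$, and $V=U/\rho_*$ where $\tilde x\ge1$. This gives the estimate on
$V$.
\end{proof}

\section{Decay of the weighted perturbation}\label{s:decay}

In this section we work in the moving frame, and write $x$ for $\tilde x$. We set
$N:=\norm{\rho_*^3U_0}$, which we may suppose finite, and we assume that
$\norm{P(t)}\le\delta_1$ on $[0,T]$. The components of $P$ solve
\begin{align}
\partial_tv&=(\Lambda+c_*\partial_x)v+nv,
& n&:=\mu-\gamma(1-q_*)+\gamma p-\sigma v^2,\label{e:v}\\
\partial_tp&=(d\partial_{xx}+c_*\partial_x)p+\alpha(1-m)p+\beta v,
& m&:=u^2+uq_*+q_*^2 .\label{e:p}
\end{align}

\subsection{The SH component: an energy estimate}

\begin{lemma}\label{l:v}
There is $\eta>0$ such that, if $\mu_0$ and $\delta_1$ are small enough, then
\[
\abs{v(t,x)}\le CNe^{-\eta t}\,\omega_*(x)\rho_*(x)^{-3},
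\qquad 0\le t\le T,\ x\in\R .
\]
\end{lemma}

\begin{proof}
\emph{The weight.} We replace $\omega_*\rho_*^{-3}$ by an equivalent weight whose
logarithmic slope varies slowly. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$
on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $R\ge1$, set
\[
\nu_0(x):=\theta-(\lambda+\theta)\zeta(x/R),\qquad
w(x):=\exp\int_0^x\Big(\nu_0(s)-\frac{3\zeta(s/R)}{s}\Big)\dd s .
\]
Then $w$ is comparable to $\omega_*\rho_*^{-3}$, with constants depending on $R$.
Given $y\in\R$, define
\[
e^{\phi(x)}:=w(x)\cosh\frac{x-y}{R},\qquad \nu:=\phi',\qquad z:=e^{-\phi}v .
\]
We have $\abs{\nu-\nu_0}+\abs{\nu'}+\abs{\nu''}\le C/R$, uniformly in $y$ and
$R$.

Let $3\eta:=\min(-g(\theta),\gamma-g(-\lambda))>0$. For $x\le R$ we have
$g(\nu_0)=g(\theta)\le-3\eta$. For $x\ge R$ we have $q_*\le q_*(R)$, and
$g(\nu_0)-\gamma\le-3\eta$ because $g$ is convex and $\nu_0\in[-\lambda,\theta]$.
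Thus $g(\nu_0)-\gamma(1-q_*)\le-3\eta+\gamma q_*(R)$ on $\R$. We fix $R$ large,
and require $\mu_0+\gamma\delta_1\le\eta$, so that for every $y$,
\begin{equation}\label{e:negative}
g(\nu)+2\nu\nu''+3\nu'^2+n\le-\eta .
\end{equation}
Note also that $\norm{z(0)}_2+\norm{z(0)}\le CN$, uniformly in $y$.

\emph{Duhamel's formula.} Let $K_t$ be the kernel of $e^{t\Lambda}$, let
$r:=\lambda+4\ge\norm\nu$, and put $H_t(x):=e^{r\abs x}\abs{K_t(x+c_*t)}$. By
Lemma~\ref{l:fourier}(a), $\norm{H_t}_1\le C$ and $\norm{H_t}_2\le Ct^{-1/8}$ for
$t\le1$. Since $n$ is bounded, \eqref{e:v} gives, for $s<t\le s+1$,
\begin{equation}\label{e:duhamel}
\abs{z(t)}\le H_{t-s}*\abs{z(s)}+C\int_s^tH_{t-\tau}*\abs{z(\tau)}\dd\tau .
\end{equation}
For the same reason, the Picard iterates of the linear equation \eqref{e:v}
converge both in $L^\infty$ and in $e^\phi L^2$. Hence $z\in C([0,T],L^2)$. By
parabolic regularity, $z\in C^1((0,T],L^2)\cap C((0,T],H^4)$, which justifies the
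following computation.

\emph{The energy.} We have $e^{-\phi}(1+\partial_{xx})e^\phi=E+J$, where
$E:=\partial_{xx}+1+\nu^2$ is symmetric and $J:=2\nu\partial_x+\nu'$ is
skew-symmetric. Integrating by parts,
\[
\norm{Jz}_2^2=-4\int\nu^2z\,\partial_{xx}z+\int(2\nu\nu''+3\nu'^2)z^2 .
\]
We substitute $\partial_{xx}z=Ez-(1+\nu^2)z$ and complete the square:
\[
-\langle(E+J)^2z,z\rangle=\norm{Jz}_2^2-\norm{Ez}_2^2
=-\norm{Ez+2\nu^2z}_2^2+\int(4\nu^2+8\nu^4+2\nu\nu''+3\nu'^2)z^2 .
\]
The transport term contributes
$c_*\langle(\partial_x+\nu)z,z\rangle=c_*\int\nu z^2$. By \eqref{e:negative}, we
get $\frac12\frac{\mathrm d}{\mathrm dt}\norm z_2^2\le-\eta\norm z_2^2$, and so
$\norm{z(t)}_2\le CNe^{-\eta t}$.

We insert this bound in \eqref{e:duhamel} with $s=\max(t-1,0)$, and use the
Cauchy--Schwarz inequality. When $t\le1$, the first term is instead bounded by
$\norm{H_t}_1\norm{z(0)}$. The result is $\norm{z(t)}\le CNe^{-\eta t}$. Since
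$z(t,y)=v(t,y)/w(y)$ and $y$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The KPP component: a supersolution}
Choose $x_0$ with $q_*(x_0)\ge0.95$, and require $\delta_1\le0.05$. Then $m\ge0$
everywhere, and $m\ge2$ for $x\le x_0$. Equation \eqref{e:p} reads
$\mathcal Mp=\beta v$, where
\[
\mathcal M:=\partial_t-d\partial_{xx}-c_*\partial_x+\alpha(m-1).
\]

\begin{lemma}\label{l:super}
There is a continuous function $\bar p(t,x)$, smooth on both sides of $x=x_0$,
such that $\mathcal M\bar p\ge0$ for $x\ne x_0$,
$\partial_x\bar p(t,x_0^+)<\partial_x\bar p(t,x_0^-)$, and
\begin{equation}\label{e:twosided}
C^{-1}\omega_*\rho_*^{-3}\le(1+t)^{3/2}\,\bar p\le C\omega_*\rho_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_0:=3/(2\alpha)$ and $s_0:=1/(\lambda+\theta)$. For $t\ge0$ and
$s\ge s_0$, set
\[
h(t,s):=\int_{\tau_0}^\infty\frac{s}{(t+\tau)^{3/2}}
\exp\Big(-\frac{s^2}{4d(t+\tau)}\Big)\frac{\mathrm d\tau}{\tau^{3/2}} .
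\]
The following properties hold for the integrand, hence for $h$:
\[
\partial_th=d\partial_{ss}h,\qquad\partial_th\ge-\alpha h,\qquad
\partial_sh<h/s .
\]
Clearly $h\le Cs(1+t)^{-3/2}$. Keeping only $\tau\ge\tau_0+s^2$ and using
$t+\tau\le(1+t/\tau_0)\tau$, we also find
\[
h(t,s)\ge\frac{s\,e^{-1/(4d)}}{2(1+t/\tau_0)^{3/2}(\tau_0+s^2)^2}
\ge\frac{1}{Cs^3(1+t)^{3/2}} .
\]
Therefore \eqref{e:twosided} holds for
\[
\bar p(t,x):=
\begin{cases}
e^{\theta(x-x_0)}\,h(t,s_0)&\text{if }x\le x_0,\\
e^{-\lambda(x-x_0)}\,h(t,s_0+x-x_0)&\text{if }x\ge x_0 .
\end{cases}
\]
For $x>x_0$, the relations $c_*=2d\lambda$ and $d\lambda^2=\alpha$ give
$\mathcal M\bar p=\alpha m\bar p\ge0$. For $x<x_0$, we have
$\mathcal M\bar p\ge(-\alpha-d\theta^2-c_*\theta+\alpha)\bar p\ge0$, because
$-2\lambda<\theta<0$. At the corner,
$\partial_x\bar p(x_0^+)<(1/s_0-\lambda)\bar p=\theta\bar p
=\partial_x\bar p(x_0^-)$.
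\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decay}]
Lemma~\ref{l:v} contains the required bound on $v$. Together with the lower bound
in \eqref{e:twosided}, it shows that $\abs{\beta v}\le CNe^{-\eta t/2}\bar p$. We
also have $\abs{p(0)}\le CN\bar p(0)$. So for a large constant $C'$, the function
$\Phi:=C'N(2-e^{-\eta t/2})\bar p$ satisfies $\Phi(0)\ge\abs{p(0)}$, and
$\mathcal M\Phi\ge\abs{\beta v}$ for $x\neq x_0$.

Let $\varsigma>0$, $L>d+c_*+\alpha$, and
$\Psi:=\Phi\pm p+\varsigma e^{Lt}\cosh x$. This function is positive at $t=0$ and
for large $\abs x$, and $\mathcal M\Psi>0$ for $x\ne x_0$. Suppose that it
vanishes for the first time at $(t_1,x_1)$. Then $x_1$ is a minimum of
$\Psi(t_1,\cdot)$. This excludes $x_1=x_0$, where $\Psi$ has a strictly concave
corner (if $N=0$ there is no corner, and $\mathcal M\Psi>0$ everywhere). At a
smooth point it forces $\mathcal M\Psi\le0$, a contradiction. Letting
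$\varsigma\to0$ gives $\abs p\le\Phi$, and the upper bound in \eqref{e:twosided}
concludes the proof.
\end{proof}

\section{The pattern behind the front stays small}\label{s:bound}

We return to the steady frame, and make the assumptions of
Proposition~\ref{p:bound}. All times belong to $[0,T]$. We write $f=\OO(\eps^j)$
when $\norm{f(t)}\le C_M\eps^j$ for the times under consideration. The constant
$C_M$ may depend on $M$, whereas \emph{constants denoted by $C$ never do}. We
decrease $\eps_0(M)$ finitely many times without further notice.

\subsection{Mode filters}\label{ss:filters}
Fix a real even function $\chi\in C_c^\infty(-\frac14,\frac14)$, equal to $1$
near $[-\frac18,\frac18]$. For $\ell>0$, let $\chi_\ell$ be the Fourier
multiplier with symbol $\chi(\ell\xi)$. Its norm on $L^\infty(\R)$ is finite and
independent of $\ell$. For a real bounded function $f$, set
\[
\pi_\ell f:=\chi_\ell(e^{-ix}f),\qquad f_\rc:=e^{ix}\pi_1f+\cc,\qquad
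f_\rs:=f-f_\rc ,
\]
where $\cc$ is the complex conjugate. The Fourier support of $f_\rc$ lies within
distance $\frac14$ of $\pm1$, and that of $f_\rs$ lies in
\[
I_\rs:=\{\xi\in\R:\ \bigl|\abs\xi-1\bigr|\ge\tfrac18\}.
\]
The product $p_\rc v_\rc$ has its Fourier support within distance $\frac12$ of
$\{0,\pm2\}$, so that
\begin{equation}\label{e:cancel}
\pi_\ell(p_\rc v_\rc)=0\qquad\text{for }\ell\ge1 .
\end{equation}
Applying $\pi_\ell$ to the second line of \eqref{e:wake}, we get
\begin{equation}\label{e:filtered}
\partial_t\pi_\ell v=\Lambda_1\pi_\ell v+\pi_\ell F,\qquad
\Lambda_1:=e^{-ix}\Lambda e^{ix}=4\partial_x^2-4i\partial_x^3-\partial_x^4 .
\end{equation}
We put $a:=\pi_1v$, so that $v_\rc=ae^{ix}+\cc$ and $a=\OO(\eps)$.

All other modes are damped. Let $\partial_ty=Ly+f$, where either
$L=d\partial_{xx}-2\alpha$, or $L=\Lambda$ and $y$ has Fourier support in
$I_\rs$. By the heat kernel in the first case, and by Lemma~\ref{l:fourier}(b) in
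the second, there is $\kappa>0$ such that
\begin{equation}\label{e:damping}
\norm{y(t)}\le Ce^{-\kappa(t-s)}\norm{y(s)}
+C\int_s^te^{-\kappa(t-\tau)}\norm{f(\tau)}\dd\tau .
\end{equation}

\subsection{Linear dynamic: the amplitude becomes slow}

\begin{lemma}\label{l:slow}
There is $K=K(M)\ge1$ such that, with $t_0:=1/(K\eps^2)$:
\begin{enumerate}
\item[(i)] $\norm a+\norm v\le C\eps$ for $t\le5t_0$;
\item[(ii)] $p_\rs,v_\rs=\OO(\eps^2)$ and $S=\OO(\eps^4)$ for $t\ge t_0$;
\item[(iii)] $\partial_ta=\OO(\eps^2)$ and $\partial_x^ja=\OO(\eps^2)$,
$1\le j\le4$, for $t\ge2t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\norm F$ and $\norm G$ are at most $\eps(1+t)^{-3/2}+C_M\eps^2$. We apply
\eqref{e:damping} with $s=0$, first to $v_\rs$ and then to $p_\rs$, and obtain
\begin{equation}\label{e:stable}
\norm{v_\rs(t)}+\norm{p_\rs(t)}\le C\eps(1+t)^{-3/2}+C_M\eps^2 .
\end{equation}
By \eqref{e:cancel}, $\pi_1(pv)=\pi_1(p_\rc v_\rs+p_\rs v)$, which is bounded by
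$C_M\eps$ times the right-hand side of \eqref{e:stable}. Hence, for some
$K=K(M)\ge1$,
\begin{equation}\label{e:critical}
\norm{\pi_1F(t)}\le C\eps(1+t)^{-3/2}+K\eps^3 .
\end{equation}
Duhamel's formula for \eqref{e:filtered} and Lemma~\ref{l:fourier}(c) give
$\norm{a(t)}\le C\eps+CK\eps^3t$. With \eqref{e:stable}, this proves (i).

For $t\ge t_0$ we have $\eps(1+t)^{-3/2}=\OO(\eps^4)$. This yields (ii), and also
$\pi_1F=\OO(\eps^3)$. For $t\ge2t_0$, Duhamel's formula on $[t-t_0,t]$ and
Lemma~\ref{l:fourier}(c) then give
\[
\norm{\partial_xa(t)}\le C_M\big(\eps\,t_0^{-1/2}+\eps^3t_0^{1/2}\big)
\le C_M\eps^2 .
\]
Since $a=\chi_{1/2}a$, the higher derivatives obey the same bound by
Lemma~\ref{l:fourier}(d). So does $\partial_ta$, by \eqref{e:filtered}.
\end{proof}

\subsection{Nonlinear dynamic: the cubic term}

\begin{lemma}\label{l:cubic}
For $t\ge5t_0$, and uniformly in $\ell\ge1$,
\[
\pi_\ell F=\mu\,\pi_\ell v+b\,\chi_\ell(\abs a^2a)+\OO(\eps^4).
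\]
\end{lemma}

\begin{proof}
We use \eqref{e:damping} three times, with $s=t-t_0$. As $e^{-\kappa t_0}$ is
smaller than any power of $\eps$, it says that a function $y=\OO(\eps)$ inherits
the order of its forcing $f$ after a delay $t_0$.

First, since $\beta=k(d+2\alpha)$, Lemma~\ref{l:slow} gives for $t\ge2t_0$
\[
(\partial_t-d\partial_{xx}+2\alpha)(p-kv_\rc)
=\beta v_\rs+G-k\partial_tv_\rc+kd(1+\partial_{xx})v_\rc=\OO(\eps^2).
\]
So for $t\ge3t_0$, both $p$ and $p_\rc$ are equal to $kv_\rc+\OO(\eps^2)$, and
\[
F=\gamma kv_\rc^2+\OO(\eps^3),\qquad G=-3\alpha k^2v_\rc^2+\OO(\eps^3).
\]
Write $v_\rc^2=n_0+n_2$, with $n_0:=2\abs a^2$ and $n_2:=a^2e^{2ix}+\cc$ Their
Fourier supports lie within distance $\frac12$ of $\{0,\pm2\}$, so
$(n_j)_\rs=n_j$. Thus $F_\rs$ and $G_\rs$ have the same expansions as $F$ and
$G$. By Lemma~\ref{l:slow}(iii), for $j\in\{0,2\}$,
\[
\partial_tn_j=\OO(\eps^3),\qquad\partial_{xx}n_j=-j^2n_j+\OO(\eps^3),\qquad
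\Lambda n_j=-(1-j^2)^2n_j+\OO(\eps^3).
\]
Define the numbers
\[
\varrho_j^v:=\frac{\gamma k}{(1-j^2)^2},\qquad
\varrho_j^p:=\frac{\beta\varrho_j^v-3\alpha k^2}{dj^2+2\alpha},
\qquad j\in\{0,2\}.
\]
Then $(\partial_t-\Lambda)(v_\rs-\sum_j\varrho_j^vn_j)=\OO(\eps^3)$ for
$t\ge3t_0$. Consequently
\[
v_\rs=\varrho_0^vn_0+\varrho_2^vn_2+\OO(\eps^3)\qquad\text{for }t\ge4t_0 .
\]
In turn,
$(\partial_t-d\partial_{xx}+2\alpha)(p_\rs-\sum_j\varrho_j^pn_j)=\OO(\eps^3)$ for
$t\ge4t_0$, and
\[
p_\rs=\varrho_0^pn_0+\varrho_2^pn_2+\OO(\eps^3)\qquad\text{for }t\ge5t_0 .
\]
We insert these expansions in $F$, leaving the product $p_\rc v_\rc$ untouched:
\begin{align*}
F-\mu v-\gamma p_\rc v_\rc
&=\gamma v_\rc\sum_{j\in\{0,2\}}(k\varrho_j^v+\varrho_j^p)n_j-\sigma v_\rc^3
+\OO(\eps^4)\\
&=\big(b\abs a^2a\,e^{ix}+b'a^3e^{3ix}+\cc\big)+\OO(\eps^4).
\end{align*}
Here $b'$ is a constant, and the first coefficient is
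$2\gamma(k\varrho_0^v+\varrho_0^p)+\gamma(k\varrho_2^v+\varrho_2^p)-3\sigma$,
which is the number $b$ of \eqref{H2}. Now $\pi_\ell$ annihilates $p_\rc v_\rc$
by \eqref{e:cancel}. It also annihilates the terms carried by $e^{-ix}$ and
$e^{\pm3ix}$, because a cubic monomial in $a,\bar a$ has Fourier support in
$[-\frac34,\frac34]$.
\end{proof}

\subsection{A maximum principle for the amplitude}
Only the third and fourth derivatives in $\Lambda_1$ still obstruct the maximum
principle. A narrower filter makes them negligible.

\begin{proof}[Proof of Proposition~\ref{p:bound}]
Let $\ell:=\eps^{-2/3}\ge2$ and $A:=\pi_\ell v=\chi_\ell a$. For $t\ge5t_0$, we
have $\partial_xa=\OO(\eps^2)$ and $\partial_x(\abs a^2a)=\OO(\eps^4)$. Hence
Lemma~\ref{l:fourier}(d) gives
\[
A-a=\OO(\eps^{4/3}),\qquad
\partial_x^3A,\ \partial_x^4A=\OO(\eps^{10/3}),\qquad
\chi_\ell(\abs a^2a)=\abs A^2A+\OO(\eps^{10/3}).
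\]
By \eqref{e:filtered} and Lemma~\ref{l:cubic},
\[
\partial_tA=4\partial_{xx}A+\mu A+b\abs A^2A+\OO(\eps^{10/3}),
\qquad t\ge5t_0 .
\]
We multiply by $2\bar A$ and take real parts. The remainder becomes
$\OO(\eps^{13/3})$, which is at most $\eps^4$. So the bounded function
$Y:=\abs A^2$ satisfies
\begin{equation}\label{e:Y}
\partial_tY-4\partial_{xx}Y\le2\eps^2Y+2bY^2+\eps^4 ,
\end{equation}
an inequality in which $M$ no longer appears.

By Lemma~\ref{l:slow}(i) and because $b<0$, there is $C_*$, independent of $M$,
such that $Y(5t_0)\le C_*\eps^2$, and such that the right-hand side of
\eqref{e:Y} is negative wherever $Y\ge C_*\eps^2$. For $\varsigma>0$, the
function $Y-C_*\eps^2-\varsigma(x^2+8t)$ is negative at $t=5t_0$ and for large
$\abs x$. At a first zero we would have $\partial_tY-4\partial_{xx}Y\ge0$, in
contradiction with \eqref{e:Y}. Letting $\varsigma\to0$, we get $Y\le C_*\eps^2$.
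Thus for $t\ge5t_0$,
\[
\norm v\le2\norm A+2\norm{A-a}+\norm{v_\rs}
\le2\sqrt{C_*}\,\eps+C_M\eps^{4/3}\le C\eps .
\]
For $t\le5t_0$, the same bound is Lemma~\ref{l:slow}(i). Finally, since
$\norm G\le2\eps$, estimate \eqref{e:damping} for the first line of
\eqref{e:wake} gives $\norm p\le C\eps$ on $[0,T]$.
\end{proof}

\appendix

\section{The set of parameters}

The spectral statement below plays no role in the estimates. It only identifies
$\Omega$ with the range of parameters considered in \cite{Gar21}.

\begin{lemma}\label{l:hyp}
Hypothesis \eqref{H1} holds if and only if $\mu+g(\theta)<0$ and
$\mu+g(-\lambda)<\gamma$. Moreover, $\Omega$ is open and nonempty.
\end{lemma}

\begin{proof}
We use the usual description of the essential spectrum of an elliptic operator
whose coefficients converge exponentially at $\pm\infty$
\cite[Chapter 3]{KP13}. It contains the spectra of the two limiting operators,
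and it does not meet the component of their complement that contains the large
positive reals.

As $\mathcal L$ is triangular, the limiting spectra consist of four curves. The
KPP entry gives $(-\infty,0]$ at $+\infty$, and at $-\infty$ a curve with real
part at most $d\theta^2+c_*\theta-2\alpha<0$. For the SH entry, let
$\Gamma_\nu(\xi):=-(1+(\nu+i\xi)^2)^2+c_*(\nu+i\xi)$. The two curves are
$\mu+\Gamma_\theta$ and $\mu-\gamma+\Gamma_{-\lambda}$, and
\[
\real\Gamma_\nu(\xi)=g(\nu)-(1+3\nu^2-\xi^2)^2 .
\]
The two inequalities therefore imply \eqref{H1}. Conversely, for $\nu\ne0$,
$\Gamma_\nu(\xi)$ is real for at most three values of $\xi$. So \eqref{H1} forces
both SH curves into $\{\real z\le-\eta\}$, which gives the two inequalities.

The set $\Omega$ is defined by strict inequalities between continuous functions.
To find a point in it, choose any $\alpha,\beta,d$, then
$\gamma>\max(0,g(-\lambda))$, and then $\sigma$ large.
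\end{proof}

\section{Standard Fourier estimates}

\begin{lemma}\label{l:fourier}
Let $K_t$ be the kernel of $e^{t\Lambda}$, and let $f\in L^\infty(\R)$. With the
notation of Section~\ref{ss:filters}:
\begin{enumerate}
\item[(a)] For $r\ge0$ and $0<t\le1$, $\norm{e^{r\abs x}K_t}_1\le C_r$ and
$\norm{e^{r\abs x}K_t}_2\le C_rt^{-1/8}$.
\item[(b)] There is $\kappa>0$ such that
$\norm{e^{t\Lambda}f}\le Ce^{-\kappa t}\norm f$ if $\hat f$ is supported in
$I_\rs$.
\item[(c)] If $\hat f$ is supported in $[-\frac14,\frac14]$, then
$\norm{\partial_x^je^{t\Lambda_1}f}\le C(1+t)^{-j/2}\norm f$ for $j=0,1$.
\item[(d)] For $\ell>0$ and $1\le j\le4$,
$\norm{\chi_\ell f-f}\le C\ell\norm{f'}$ and
$\norm{\partial_x^j\chi_\ell f}\le C\ell^{1-j}\norm{f'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Carlson's inequality
$\norm{\mathcal F^{-1}m}_1\le C\norm m_2^{1/2}\norm{m'}_2^{1/2}$. It follows from
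the Cauchy--Schwarz inequality on $\{\abs x\le L\}$ and $\{\abs x>L\}$, by
optimizing $L$.

(a) The Fourier transform of $e^{\pm rx}K_t$ is
$m=\exp(-t(1-(\xi\pm ir)^2)^2)$. For $t\le1$, we have
$\abs m\le C_re^{-t\xi^4/2}$ and $\abs{m'}\le C_rt(1+\abs\xi^3)e^{-t\xi^4/2}$.
Hence $\norm m_2\le C_rt^{-1/8}$ and $\norm{m'}_2\le C_rt^{1/8}$.

(b) For $t\le1$, use (a). For $t\ge1$, take $m=\psi(\xi)e^{-t(1-\xi^2)^2}$, where
$\psi$ is smooth, vanishes near $\pm1$, and equals $1$ near $I_\rs$. On its
support, $(1-\xi^2)^2\ge2\kappa(1+\xi^4)$ for some $\kappa>0$. Hence
$\norm m_2+\norm{m'}_2\le Ce^{-\kappa t}$.

(c) Take $m=(i\xi)^j\chi(\xi/2)e^{-t\xi^2(2+\xi)^2}$. On its support,
$(2+\xi)^2\ge2$. Hence $\norm m_2\le C(1+t)^{-j/2-1/4}$ and
$\norm{m'}_2\le C(1+t)^{-j/2+1/4}$.

(d) The operator $\chi_\ell$ is the convolution with
$\ell^{-1}\varphi(\cdot/\ell)$, where $\varphi$ is a Schwartz function of
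integral one. The first bound follows from the mean value inequality. For the
second, put one derivative on $f$ and the others on the kernel.
\end{proof}

\begin{thebibliography}{HNRR13}

\bibitem[AW78]{AW78} D.~G. Aronson and H.~F. Weinberger, Multidimensional
nonlinear diffusion arising in population genetics, \emph{Adv. Math.}
\textbf{30} (1978), 33--76.

\bibitem[AS21]{AS21} M.~Avery and A.~Scheel, Asymptotic stability of critical
pulled fronts via resolvent expansions near the essential spectrum,
\emph{SIAM J. Math. Anal.} \textbf{53} (2021), 2206--2242.

\bibitem[BGS09]{BGS09} M.~Beck, A.~Ghazaryan, and B.~Sandstede, Nonlinear
convective stability of travelling fronts near Turing and Hopf instabilities,
\emph{J. Differential Equations} \textbf{246} (2009), 4371--4390.

\bibitem[BS26]{BS26} T.~Belin and G.~Schneider, A Ginzburg--Landau approximation
theorem for quasilinear pattern-forming systems in uniformly local Sobolev
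spaces, arXiv:2608.19035 (2026).

\bibitem[BM09]{BM09} D.~Bl\"omker and W.~W. Mohammed, Amplitude equation for
SPDEs with quadratic non-linearities, \emph{Electron. J. Probab.} \textbf{14}
(2009), 2527--2550.

\bibitem[CE90]{CE90} P.~Collet and J.-P. Eckmann, The time dependent amplitude
equation for the Swift--Hohenberg problem, \emph{Comm. Math. Phys.} \textbf{132}
(1990), 139--153.

\bibitem[Dav95]{Dav95} E.~B. Davies, Uniformly elliptic operators with measurable
coefficients, \emph{J. Funct. Anal.} \textbf{132} (1995), 141--169.

\bibitem[Eck93]{Eck93} W.~Eckhaus, The Ginzburg--Landau manifold is an attractor,
\emph{J. Nonlinear Sci.} \textbf{3} (1993), 329--348.

\bibitem[FH19]{FH19} G.~Faye and M.~Holzer, Asymptotic stability of the critical
Fisher--KPP front using pointwise estimates, \emph{Z. Angew. Math. Phys.}
\textbf{70} (2019); arXiv:1712.06976.

\bibitem[Gal94]{Gal94} T.~Gallay, Local stability of critical fronts in nonlinear
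parabolic partial differential equations, \emph{Nonlinearity} \textbf{7} (1994),
741--764.

\bibitem[Gar21]{Gar21} L.~Gar\'enaux, Nonlinear convective stability of a
critical pulled front undergoing a Turing bifurcation at its back: a case study,
arXiv:2110.02946 (2021).

\bibitem[GS07]{GS07} A.~Ghazaryan and B.~Sandstede, Nonlinear convective
instability of Turing-unstable fronts near onset: a case study,
\emph{SIAM J. Appl. Dyn. Syst.} \textbf{6} (2007), 319--347.

\bibitem[HNRR13]{HNRR13} F.~Hamel, J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik, A
short proof of the logarithmic Bramson correction in Fisher--KPP equations,
\emph{Netw. Heterog. Media} \textbf{8} (2013), 275--289.

\bibitem[Hen81]{Hen81} D.~Henry, \emph{Geometric theory of semilinear parabolic
equations}, Lecture Notes in Math. \textbf{840}, Springer, 1981.

\bibitem[IY26]{IY26} S.~Ibrahim and Z.~Yue, Nonlinear stability of critical
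Fisher--KPP fronts with weak nonlocal advection, arXiv:2612.03808 (2026).

\bibitem[KP13]{KP13} T.~Kapitula and K.~Promislow, \emph{Spectral and dynamical
stability of nonlinear waves}, Springer, 2013.

\bibitem[KPP37]{KPP37} A.~Kolmogorov, I.~Petrovsky, and N.~Piskunov, \'Etude de
l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son
application \`a un probl\`eme biologique, \emph{Moscow Univ. Bull. Math.}
\textbf{1} (1937), 1--25.

\bibitem[Lun95]{Lun95} A.~Lunardi, \emph{Analytic semigroups and optimal
regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem[MS95]{MS95} A.~Mielke and G.~Schneider, Attractors for modulation
equations on unbounded domains: existence and comparison, \emph{Nonlinearity}
\textbf{8} (1995), 743--768.

\bibitem[SS01]{SS01} B.~Sandstede and A.~Scheel, Essential instabilities of
fronts: bifurcation, and bifurcation failure, \emph{Dyn. Syst.} \textbf{16}
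(2001), 1--28.

\bibitem[Sch94a]{Sch94a} G.~Schneider, Error estimates for the Ginzburg--Landau
approximation, \emph{Z. Angew. Math. Phys.} \textbf{45} (1994), 433--457.

\bibitem[Sch94b]{Sch94b} G.~Schneider, Global existence via Ginzburg--Landau
formalism and pseudo-orbits of Ginzburg--Landau approximations,
\emph{Comm. Math. Phys.} \textbf{164} (1994), 157--179.

\bibitem[Sch94c]{Sch94c} G.~Schneider, A new estimate for the Ginzburg--Landau
approximation on the real axis, \emph{J. Nonlinear Sci.} \textbf{4} (1994),
23--34.

\end{thebibliography}
\end{document}
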